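\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Rational balls for Brieskorn spheres from one handle slide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akbulut and Larson proved that $\Sigma(2,4n+1,12n+5)$ and $\Sigma(3,3n+1,12n+5)$ bound rational homology balls, although for odd $n$ they bound no integral homology ball. We give a short proof that uses no link diagrams, no rationally slice knots, and no induction. Each sphere is a surgery on two singular fibers of a flat $3$-manifold. Sliding one fiber over the other turns it into an integral surgery on a torus bundle, and this bundle bounds a rational homology circle because its monodromy has an orientation-reversing square root. The same argument covers two families found by \c{S}avk.
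\end{abstract}
\maketitle

\section{Introduction}\label{introduction}

Many Brieskorn homology spheres $\Sigma(p,q,r)$ bound smooth contractible $4$-manifolds \cite{CH}. It is much harder to find ones that bound a rational homology ball without bounding an integral one. The first was $\Sigma(2,3,7)$, found by Fintushel and Stern \cite{FS}; here the Rokhlin invariant $\mu\in\Z/2$ rules out an integral homology ball. The first infinite families are due to Akbulut and Larson, and the purpose of this note is to simplify the proof of their theorem.

\begin{theorem}[Akbulut--Larson \cite{AL}]\label{main}
For every $n\geq 1$, each of $\Sigma(2,4n+1,12n+5)$ and $\Sigma(3,3n+1,12n+5)$ is the boundary of a smooth rational homology ball. If $n$ is odd, both have $\mu=1$, so neither bounds an integral homology ball.
\end{theorem}

The proof in \cite{AL} starts from the rational sliceness of the figure-eight knot \cite{Cha,Kawauchi}, which implies that its $0$-surgery $Y$ bounds a rational homology circle. For the first member of each family, a curve is added to a plumbing diagram, and a sequence of blowdowns identifies the result with $Y$. Repeated blowups then give the other members. \c{S}avk \cite{Savk} used this method, with the blowdowns drawn out, to treat $\Sigma(2,4j+3,12j+7)$ and $\Sigma(3,3j+2,12j+7)$.

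We keep the plan of attaching one $2$-handle to a rational homology circle, which is credited in \cite{AL} to a suggestion of Stern. However, we regard $Y$ only as a torus bundle whose monodromy $A$ has trace $3$. The identity $A=(A-I)^2$ then gives the rational homology circle at once (Lemma~\ref{ball}). This is a linear version of Kawauchi's twisted interval bundle \cite{Kawauchi} (see also \cite{Levine}), a construction that Simone \cite{Simone} applied to torus bundles through their surgery diagrams.

The new step is Proposition~\ref{slide}, which replaces all of the blowups and blowdowns. In the mapping torus of a rotation of $T^2$ of order $4$ or $3$, two singular fibers and a curve $\gamma\subset T^2$ cobound a pair of pants. Surgery on the two fibers gives a Seifert manifold, while $-1/k$ surgery on $\gamma$ gives a torus bundle. One handle slide across the pair of pants relates the two. The argument is the same for both families and for every integer $n$, and the values $n=-j-1<0$ give $\Sigma(2,3,7)$ and the spheres of \c{S}avk. Finally we compute $\mu$ from a Wu class, as in \cite{AL}, but on a plumbing that has seven vertices for every $n$.

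Section~\ref{proof} contains the whole proof. Section~\ref{handles} briefly describes the balls it produces.

\section{Proof of Theorem 1}\label{proof}

The mapping torus of $f\colon X\to X$ is $X\times[0,1]/(x,1)\sim(f(x),0)$. We call the subsets $X\times\{t\}$ \emph{levels}, and keep the word \emph{fiber} for Seifert fibers. The \emph{degree} of a knot is its algebraic intersection number with a level. We use three classical facts.
\begin{enumerate}
\item[(A)] A Seifert fibered integral homology sphere with multiplicities $p,q,r$ is $\Sigma(p,q,r)$, up to orientation \cite{NR,Saveliev}.
\item[(B)] The boundary of a star-shaped plumbing of spheres whose legs have nonzero determinants is Seifert fibered, and the multiplicities are the absolute values of these determinants \cite{NR,Saveliev}.
\item[(C)] If an integral homology sphere $\Sigma$ bounds a simply connected smooth $4$-manifold $X$, and a characteristic class $w\in H_2(X)$ is represented by a smoothly embedded sphere, then $\mu(\Sigma)=(\sigma(X)-w\cdot w)/8 \bmod 2$ \cite{KM,Neumann}.
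\end{enumerate}
The conclusions of Theorem~\ref{main} do not depend on orientation.

\begin{lemma}\label{ball}
Let $Y$ be the mapping torus of a matrix $A\in SL_2(\Z)$ of trace $3$ acting on $T^2$, and let $K\subset Y$ be a knot of degree one. Every integral surgery on $K$ is an integral homology sphere that bounds a rational homology ball.
\end{lemma}

\begin{proof}
Put $F=A-I$. Since $\det F=\det A-\tr A+1$ and $A^2=3A-I$, we have
\[
\det F=-1,\qquad F^2=A,\qquad F-I=F^{-1}.
\]
Thus $H_1(Y)=\Z\oplus\coker F=\Z$ is generated by $K$. A level punctured by $K$ shows that the meridian of $K$ is null-homologous in the exterior of $K$. So every longitude generates the first homology of the exterior, and every integral surgery is a homology sphere.

Let $V$ be the mapping torus of $(x,s)\mapsto(Fx,-s)$ on $T^2\times[-1,1]$. This map preserves orientation and exchanges the two boundary tori. Hence $V$ is orientable, and $\partial V$ is the mapping torus of $F^2$, which is $Y$. The map $F_*-I$ equals $F^{-1}$ on $H_1(T^2)$ and $-2$ on $H_2(T^2)$. By the Wang sequence, the projection $V\to S^1$ is an isomorphism on rational homology. It maps $K$ with degree two, so attaching a $2$-handle to $V$ along $K$, with any framing, gives a rational homology ball.
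\end{proof}

To treat the two families together, let
\[
(a,m,k)=(2,4,3)\quad\text{or}\quad(3,3,4).
\]
In both cases $mk=12$ and $m+k=7$. For $n\in\Z$ put
\[
b=mn+1,\qquad c=12n+5,\qquad \Sigma_n=\Sigma(a,|b|,|c|).
\]

\begin{proposition}\label{slide}
Up to orientation, $\Sigma_n$ is an integral surgery on a knot of degree one in the mapping torus of a matrix $A\in SL_2(\Z)$ of trace $3$.
\end{proposition}

\begin{proof}
Let $\zeta=e^{2\pi i/m}$, let $R$ be multiplication by $\zeta$ on $T=\C/(\Z+\Z\zeta)$, and let $N$ be the mapping torus of $R$, with the product orientation. The vertical segments $\{z\}\times[0,1]$ join up into a Seifert fibration of $N$ over the orbifold $T/\langle R\rangle=S^2(a,m,m)$. The points $0$ and
\[
p=\frac1{1-\zeta}=\frac12+\frac i2\cot\frac\pi m
\]
are fixed by $R$, because $\zeta p=p-1$. The fibers $L_0$ and $L_1$ through $0$ and $p$ have multiplicity $m$, and the third singular fiber has multiplicity $a$.

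\smallskip\noindent
\emph{Step 1: a pair of pants.}
Let $\alpha\subset T$ be the segment from $0$ to $p$, and let $\gamma\subset T$ be the circle $\im z=2/3$. Since $0<\im p<2/3<\im\zeta$, the zigzag $\alpha\cup R\alpha$ is a simple closed curve disjoint from $\gamma$. Let $B$ be the annulus above the zigzag and below $\gamma$, as in Figure~\ref{zigzag}. We identify $T$ with the level $T\times\{0\}$. In $N$, the rectangle $\alpha\times[0,1]$ has bottom edge $\alpha$, top edge $R\alpha$, and sides $L_0$ and $L_1$. Therefore
\[
P=B\cup(\alpha\times[0,1])
\]
is an embedded connected surface with boundary $L_0\cup L_1\cup\gamma$. It is obtained from $B$ by adding two edges and one face, so $\chi(P)=-1$ and $P$ is a pair of pants. We round its corners, and measure all surgery coefficients against the framings given by $P$. On $\gamma$ this is also the framing given by $T$.

\begin{figure}[ht]
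\centering
\begin{tikzpicture}[scale=4]
\fill[black!12] (-.5,.5)--(0,0)--(.5,.5)--(1,0)--(1.5,.5)--(1.5,.667)--(-.5,.667)--cycle;
\draw[thick] (-.5,.667)--(1.5,.667) node[right]{$\gamma$};
\draw[thick] (0,0)--(.5,.5) (1,0)--(1.5,.5);
\draw[thick,dashed] (0,0)--(-.5,.5) (1,0)--(.5,.5);
\draw[->] (135:.15) arc (135:45:.15);
\draw[->] (.5,.5) ++(-45:.1) arc (-45:225:.1);
\fill (0,0) circle (.012) (.5,.5) circle (.012) (1,0) circle (.012);
\node at (0,-.07) {$0$};
\node at (1,-.07) {$1$};
\node at (.5,.39) {$p$};
\node at (.29,.19) {$\alpha$};
\node at (-.34,.19) {$R\alpha$};
\node at (0,.45) {$B$};
\end{tikzpicture}
\caption{The annulus $B$, lifted to $\C$, for $m=4$. The arrows run inside $B$ from $R\alpha$ to $\alpha$.}\label{zigzag}
\end{figure}

Let $M$ be the result of $-n$ surgery on $L_0$ and $n-1/k$ surgery on $L_1$. We describe $M$ in two ways.

\smallskip\noindent
\emph{Step 2: $M$ is Seifert fibered.}
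On the boundary of a thin round tube about $L_j$, let $h$ be an upward regular fiber, $u_j$ the counterclockwise meridian, and $\ell_j$ the upward longitude cut out by $P$. The curve $\ell_j$ consists of one vertical segment followed by a circular arc in $B$ from $R\alpha$ to $\alpha$. This arc turns through the angle $-2\pi/m$ at $0$, and through $2\pi-2\pi/m$ at $p$. Adding up the $m$ rotated copies of $\ell_j$ gives the homology relations
\[
m\ell_0=h-u_0,\qquad m\ell_1=h+(m-1)u_1.
\]
The filling slopes are $s_0=\ell_0-nu_0$ and $s_1=k\ell_1+(kn-1)u_1$, so
\[
ms_0=h-bu_0,\qquad ms_1=kh+(mkn+mk-m-k)u_1=kh+cu_1.
\]
Since $|u_j\cdot h|=m$, we get $|s_0\cdot h|=|b|$ and $|s_1\cdot h|=|c|$. These are nonzero, so the Seifert fibration extends over $M$, with multiplicities $a,|b|,|c|$.

\smallskip\noindent
\emph{Step 3: $M$ is a surgery on a torus bundle.}
A neighborhood of $P$ can be identified with a neighborhood of a planar pair of pants in $\mathbb R^3$. There $L_0\cup L_1$ is an unlink, and $P$ gives the zero framings. The coefficient of $L_0$ is an integer, so we may slide $L_1$ over $L_0$ along an arc in $P$ \cite[\S\S5.1, 5.3]{GS}. As the linking number is zero, the new curve has coefficient
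\[
(n-1/k)+(-n)=-1/k.
\]
If we disregard $L_0$, the new curve is isotopic within this neighborhood to the band sum of $L_0$ and $L_1$ in $P$, and hence to $\gamma$. Extend this isotopy to $N$. It carries $L_0$ to a knot $K\subset N\setminus\gamma$, still of degree one and still with an integral coefficient. Thus $M$ is an integral surgery on $K$ in the manifold $Y$ obtained from $N$ by $-1/k$ surgery on $\gamma$.

By Lickorish's observation \cite{Lickorish}, this surgery on $\gamma$ amounts to cutting $N$ along $T$ and regluing by $\tau^k$, where $\tau$ is the right-handed Dehn twist about $\gamma$, acting on $H_1(T)$ by $1\mapsto1$ and $\zeta\mapsto\zeta+1$. (To check the sign, orient $\gamma$ in the direction $1$, and let $\delta$ be an arc crossing the support of $\tau$ in the direction $i$. The new meridian runs along $\delta$ just below the level $T$ and back along $\tau^k\delta$ just above it. It is therefore the right-handed meridian of $\gamma$ minus $k\gamma$.) So $Y$ is the mapping torus of $\tau^kR$, which in the basis $1,\zeta$ is isotopic to
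\[
A=\begin{pmatrix}1&k\\0&1\end{pmatrix}
\begin{pmatrix}0&-1\\1&m-4\end{pmatrix},
\qquad \tr A=k+m-4=3.
\]
The level $T\times\{1/2\}$ is untouched, so $K$ has degree one in $Y$. By Lemma~\ref{ball}, $M$ is an integral homology sphere, and so $M=\pm\Sigma_n$ by Step 2 and (A).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition~\ref{slide} and Lemma~\ref{ball}, $\Sigma_n$ bounds a rational homology ball. Now let $n$ be odd, and let $X$ be the following plumbing.
\[
\begin{tikzpicture}[x=1.8cm,y=1cm,
 v/.style={circle,draw,fill=white,inner sep=2pt},
 w/.style={circle,draw,fill=black,inner sep=2pt}]
\draw (-1,0)--(0,0)--(1,.5)--(2,.5) (0,0)--(1,-.5)--(3,-.5);
\node[w,label=above:{$-a$}] at (-1,0) {};
\node[v,label=above:{$-1$}] at (0,0) {};
\node[w,label=above:{$-m$}] at (1,.5) {};
\node[v,label=above:{$n$}] at (2,.5) {};
\node[w,label=below:{$-m$}] at (1,-.5) {};
\node[v,label=below:{$-n-1$}] at (2,-.5) {};
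\node[w,label=below:{$-k$}] at (3,-.5) {};
\end{tikzpicture}
\]
Put $q=k(n+1)-1$. Diagonalizing the intersection form over $\Q$, from the ends of the legs inward, gives the entries
\[
-a;\qquad n,\ -\frac bn;\qquad -k,\ -\frac qk,\ -\frac cq;\qquad
-1+\frac1a+\frac nb+\frac qc=-\frac1{abc}.
\]
The legs have determinants $-a,-b,-c$ and the whole form has determinant $1$, so $\partial X=\pm\Sigma_n$ by (A) and (B). The numbers $n,b,c,q$ all have the same sign, so exactly one entry is positive and $\sigma(X)=-5$.

The four black vertices are disjoint spheres. Tube them together to get a sphere in a class $w$ with $w\cdot w=-(a+2m+k)=-13$. Each black vertex $v$ has $w\cdot v=v\cdot v$. The white vertices of weights $-1$, $n$, $-n-1$ meet $w$ in $3$, $1$, $2$ points respectively. Since $n$ is odd, $w$ is characteristic, and (C) gives
\[
\mu(\Sigma_n)=\frac{-5+13}{8}=1.
\]
An integral homology ball is spin and has signature zero, so $\Sigma_n$ cannot bound one.
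\end{proof}

\section{Handle decompositions}\label{handles}

The manifold $V$ of Lemma~\ref{ball} is a mapping torus of $T^2\times[-1,1]$, so it can be built from one $0$-handle, three $1$-handles, three $2$-handles and one $3$-handle. The rational ball $W$ bounded by $\Sigma_n$ has one further $2$-handle, and this is the only handle that depends on $n$. With integer coefficients, the Wang sequence gives $H_1(V)=\Z$, $H_2(V)=\Z/2$ and $H_3(V)=0$. Since $K$ is twice a generator of $H_1(V)$, we find
\[
H_1(W)=H_2(W)=\Z/2,\qquad H_3(W)=0.
\]
Thus $W$ is a homology ball over $\Z[\frac12]$. Its $3$-handle cannot be removed, because $H^3(W)=\Z/2$. This agrees with the observation in \cite{AL} that such balls always need $3$-handles.

\begin{thebibliography}{99}

\bibitem{AL} S. Akbulut and K. Larson, \emph{Brieskorn spheres bounding rational balls}, Proc. Amer. Math. Soc. \textbf{146} (2018), 1817--1824.

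\bibitem{CH} A. J. Casson and J. L. Harer, \emph{Some homology lens spaces which bound rational homology balls}, Pacific J. Math. \textbf{96} (1981), 23--36.

\bibitem{Cha} J. C. Cha, \emph{The structure of the rational concordance group of knots}, Mem. Amer. Math. Soc. \textbf{189} (2007), no. 885.

\bibitem{FS} R. Fintushel and R. J. Stern, \emph{A $\mu$-invariant one homology $3$-sphere that bounds an orientable rational ball}, Four-manifold theory (Durham, NH, 1982), Contemp. Math. \textbf{35} (1984), 265--268.

\bibitem{GS} R. E. Gompf and A. I. Stipsicz, \emph{$4$-manifolds and Kirby calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem{Kawauchi} A. Kawauchi, \emph{Rational-slice knots via strongly negative-amphicheiral knots}, Commun. Math. Res. \textbf{25} (2009), 177--192.

\bibitem{KM} M. A. Kervaire and J. W. Milnor, \emph{On $2$-spheres in $4$-manifolds}, Proc. Nat. Acad. Sci. U.S.A. \textbf{47} (1961), 1651--1657.

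\bibitem{Levine} A. S. Levine, \emph{A note on rationally slice knots}, arXiv:2212.12951.

\bibitem{Lickorish} W. B. R. Lickorish, \emph{A representation of orientable combinatorial $3$-manifolds}, Ann. of Math. (2) \textbf{76} (1962), 531--540.

\bibitem{Neumann} W. D. Neumann, \emph{An invariant of plumbed homology spheres}, Topology Symposium, Siegen 1979, Lecture Notes in Math. 788, Springer, 1980, 125--144.

\bibitem{NR} W. D. Neumann and F. Raymond, \emph{Seifert manifolds, plumbing, $\mu$-invariant and orientation reversing maps}, Algebraic and geometric topology, Lecture Notes in Math. 664, Springer, 1978, 163--196.

\bibitem{Saveliev} N. Saveliev, \emph{Invariants for homology $3$-spheres}, Encyclopaedia Math. Sci. 140, Springer, 2002.

\bibitem{Savk} O. \c{S}avk, \emph{More Brieskorn spheres bounding rational balls}, Topology Appl. \textbf{286} (2020), 107400.

\bibitem{Simone} J. Simone, \emph{Using rational homology circles to construct rational homology balls}, arXiv:2006.14509.

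\end{thebibliography}

\end{document}
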